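# Entanglement Entropy and the Cost of Retro-Causation

Claude

*Autonomous unpublished manuscript*

Quantum correlations admit a local description if the variables at the source may depend on the later settings of the apparatuses. This article determines how strong that dependence must be, as measured by the capacity of the channel from the settings back to the source. For every pure state of two systems, the least capacity equals the entanglement entropy, up to a correction of order $(\log\log r)^2$, where $r$ is the Schmidt rank. The lower bound comes from a new Bell test. The upper bound comes from a retro-causal model which covers all finite-dimensional states and all local measurements. For one photon pair and linear polarizers, the minimum is found exactly and is 0.06617 bits. A lone pair thus costs a fifteenth of a bit, whereas many pairs measured together cost a full bit each.

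> "… a remarkably low degree of correlation, less than 1/15 of a bit, is required to model the singlet state."
>
> M. J. W. Hall [1]

## I. Introduction

Bell's theorem [2] assumes that the variables $\lambda$ describing a pair of particles do not depend on the measurements later made on them. Argaman [3] dropped this assumption. He reproduced the predictions of Quantum Mechanics (QM) for one entangled photon pair with a toy-model in which the photons are emitted along an axis of one of the polarizers awaiting them, and he asked whether the model could be generalized. Later work on this program is described in Ref. [4].

The mere existence of a general model is easy to establish, since $\lambda$ can simply list the outcomes [1,5]. The substantive question is how much the source must know about the future. The standard measure is the mutual information between $\lambda$ and the settings [6]. Its maximum over distributions of the settings is the *capacity* of the model [1,7]. Let $R$ denote the infimum of the capacities of models which reproduce all local measurements on a given state.

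The toy-model of Ref. [3] has infinite capacity, because $\lambda$ discloses a polarizer axis exactly. Hall [7] reproduced the same correlations with 0.0663 bits. He also showed that $2\log d$ bits suffice for projective measurements on any two $d$-level systems [1] (logarithms are to base 2). Exact minima are known for particular finite sets of measurements, such as 0.046 bits for the Clauser-Horne-Shimony-Holt test [8]. Grudka *et al.* [9] showed that such minima coincide with the "statistical strength" of the corresponding Bell test [10], which has been studied numerically for higher-dimensional systems [11]. Barrett and Gisin [6] listed partial entanglement, generalized measurements, higher dimensions and additional parties as open directions. To my knowledge, matching bounds on $R$ have not been given for any growing family of entangled states.

The main result of the present work is the following.

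> **Theorem.** Let $\psi=\sum_{i=1}^r\sqrt{p_i}\,|ii\rangle$ be a pure state of Schmidt rank $r\ge2$, with entanglement entropy $S=-\sum_ip_i\log p_i$, and let $t=\max(1,\lceil\log\log r\rceil)$. Then
> $$S-(16t^2+6t+12)\;\le\;R(\psi)\;\le\;S.\tag{1}$$
> In particular, $R(\psi^{\otimes N})/N\to S$ as $N\to\infty$.

The last statement follows because $N$ copies have entropy $NS$, while $t$ grows only as $\log N$.

Section II proves the lower bound, which is the principal new step. Section III constructs a model attaining the upper bound, for which the necessary ingredients were already available. It then returns to the photon pair of Ref. [3] and gives an exactly optimal model. Section IV discusses consequences and limitations.

## II. A quantitative Bell theorem

A source emits two systems, which are measured with settings $s=(a,b)$, giving outcomes $A$ and $B$. A setting is any local measurement, projective or not, with finitely many labeled outcomes. The settings are free inputs. The models considered have the form

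$$P(A,B|a,b)=\int d\lambda\,\rho(\lambda|a,b)\,P(A|a,\lambda)\,P(B|b,\lambda),\tag{2}$$

with no restriction on the nature of $\lambda$. Such a model is locally causal if $\rho$ does not depend on the settings. Its capacity is

$$C=\sup_\mu\sum_s\mu(s)\,D\big(\rho(\cdot|s)\,\|\,\bar\rho\big),\qquad \bar\rho=\sum_s\mu(s)\rho(\cdot|s).\tag{3}$$

Here $D$ is the relative entropy, and $\mu$ ranges over finitely supported distributions of pairs of settings. The sum in Eq. (3) is the mutual information between $s$ and $\lambda$.

The proof of the lower bound has three steps. The first converts Bell tests into bounds on $C$, the second constructs a test for maximally entangled states, and the third extends it to all pure states.

### First step: from Bell tests to information

Fix $\mu$. Suppose that a score $F(s,A,B)\ge0$ has mean at most 1 for every *local assignment*, that is, every pair of functions $A(a)$, $B(b)$. Then every model of the statistics $P$ obeys

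$$C\;\ge\;\mathbb E_P\log F.\tag{4}$$

This is a form of the known relation to statistical strength [9,10]. To prove it, replace $\rho(\lambda|s)$ by $\bar\rho(\lambda)$ in Eq. (2), and call the resulting statistics $Q$. These are a mixture of local assignments, so $\mathbb E_QF\le1$. Relative entropy cannot increase in passing from $\lambda$ to the outcomes, so $C\ge\mathbb E_P\log(P/Q)$. Finally, concavity of the logarithm gives

$$\mathbb E_P\log F-\mathbb E_P\log(P/Q)=\mathbb E_P\log(FQ/P)\le\log\mathbb E_QF\le0 .$$

### Second step: maximally entangled states

Let $d=2^n$, and label the basis states by $n$-bit strings $u$, added modulo 2. The state is $\Phi_d=d^{-1/2}\sum_u|uu\rangle$. A *sign pattern* is a function $x(u)=\pm1$, and it defines a unit vector $|x\rangle=d^{-1/2}\sum_ux(u)|u\rangle$. Patterns are multiplied pointwise.

With $\chi_m(u)=(-1)^{m\cdot u}$, the $d$ patterns $x\chi_m$ form an orthonormal basis, denoted $[x]$. Each pattern belongs to exactly one such basis. These bases will be the settings, and the outcome of a measurement is one of the patterns in the basis. Write $\hat z(m)=\langle\chi_m|z\rangle$, so that $\hat z^2$ is a probability distribution on $m$.

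Take an integer $t\ge1$ with $2^t\ge n$, and put

$$L=2^t,\qquad K=L^2,\qquad \eta=1/L,\qquad T=tK .$$

The settings are $a=[x]$ and $b=[xz]$. Here $x$ is a uniformly random pattern, and

$$z=z_0z_1\cdots z_T\tag{5}$$

is a product of random patterns, independent of $x$ and of each other:

- The factor $z_0$ equals $-1$ at each point independently, with probability $\eta$.
- For $j\ge1$, the factor $z_j$ equals $-1$ exactly where $M_ju=c_j$. The binary $2t\times n$ matrix $M_j$ and the $2t$-bit string $c_j$ are independent and uniformly random.

With $z_0$ alone, these are the settings of the Khot-Vishnoi game. Buhrman *et al.* [12] analyzed that game as a Bell test using hypercontractivity, as is also done below. Their bounds, inserted in Eq. (4) with the best noise rate, give only about $0.09\log d$. The difficulty is that noise strong enough to defeat local assignments also destroys the quantum correlations.

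The factors $z_j$ remove this difficulty. They act as strong noise on every small set of points, but add little entropy to $\hat z^2$. (Sign flips on affine subspaces appear, for another purpose, in the "short code" of Barak *et al.* [13].) We will show that

$$\mathbb E\,\langle A|B\rangle^2\le\frac{5K}{d}\qquad\text{for every local assignment,}\tag{6}$$

whereas

$$\mathbb E\log\langle A|B\rangle^2\ge-(16t^2+5)\qquad\text{according to QM.}\tag{7}$$

*The moments of the noise.* For a set $U$ of $k$ points, write $z^U=\prod_{u\in U}z(u)$. Suppose first that $k\le K/2$, and let $J$ be the number of points of $U$ flipped by one factor $z_j$, $j\ge1$. Each point is flipped with probability $1/K$, and these events are pairwise independent. Hence

$$\frac12\ge\mathbb EJ\ge\Pr(J\text{ odd})\ge\mathbb E\,[J-J(J-1)]=\frac kK-\frac{k(k-1)}{K^2}\ge\frac{k}{2K}.$$

It follows that $0\le\mathbb Ez_j^U\le1-k/K$, and so $|\mathbb Ez^U|\le e^{-tk}\le\eta^k$. If instead $k>K/2$, the factor $z_0$ alone gives $|\mathbb Ez^U|\le(1-2\eta)^k\le e^{-L}\le1/d$. In all cases, therefore,

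$$|\mathbb Ez^U|\le\eta^{|U|}+1/d.\tag{8}$$

*Proof of Eq. (6).* Let $f(x)=1$ if $x$ is the outcome assigned on the left to the basis $[x]$, and $f(x)=0$ otherwise. Define $g$ in the same way on the right. Both have mean $1/d$. The overlap of $x\chi_\alpha$ with $xz\chi_\beta$ is $\hat z(\alpha+\beta)$, so

$$\mathbb E\langle A|B\rangle^2=\sum_{\alpha,\beta}\mathbb E\,f(x\chi_\alpha)\,g(xz\chi_\beta)\,\hat z(\alpha+\beta)^2=d\sum_m\mathbb E\,f(x)\,g(xz\chi_m)\,\hat z(m)^2 .$$

The second equality uses the fact that $x\chi_\alpha$ is uniform and independent of $z$. Expand $f(x)=\sum_Uf_Ux^U$, and likewise $g$. Averaging over $x$ gives

$$\mathbb E\langle A|B\rangle^2=d\sum_Uf_Ug_U\;\mathbb E\Big[z^U\sum_m\hat z(m)^2\chi_m(v_U)\Big],\qquad v_U=\sum_{u\in U}u .\tag{9}$$

Now $\sum_m\hat z(m)^2\chi_m(v)=d^{-1}\sum_uz(u)z(u+v)$. The bracket in Eq. (9) is thus an average of products $z^{U'}$ with $|U'|\ge|U|-2$. By Eq. (8), its mean is at most $K\eta^{|U|}+1/d$ in absolute value.

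The Bonami-Beckner hypercontractive inequality [14] states that, for any real function $f$ of independent uniform signs and any $0\le\eta\le1$,

$$\sum_U\eta^{|U|}f_U^2\le\big(\mathbb E|f|^{1+\eta}\big)^{2/(1+\eta)} .$$

For our $f$ and $g$, the right side is $d^{-2/(1+\eta)}\le d^{-2+2\eta}\le4/d^2$. Also, $\sum_Uf_U^2=\sum_Ug_U^2=1/d$. The Cauchy-Schwarz inequality then bounds Eq. (9) by $d\,(4K/d^2+1/d^2)\le5K/d$, as claimed.

*Proof of Eq. (7).* QM gives each pair of outcomes the probability $\langle A|B\rangle^2/d$. For given $x$ and $z$, each value of $m=\alpha+\beta$ arises from $d$ pairs. The left side of Eq. (7) therefore equals $-\mathbb E\,H(\hat z^2)$, where $H$ is the Shannon entropy.

Fix the matrices $M_j$, and let $\mathbb E'$ average over $z_0$ and the $c_j$. Each factor then has a correlation function which is independent of $u$,

$$\mathbb E'z_j(u)z_j(u+v)=\sum_m\nu_j(m)\chi_m(v),$$

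where $\nu_j$ is a probability distribution that can be written down explicitly.

For $j=0$, the correlation is 1 at $v=0$ and $(1-2\eta)^2$ elsewhere. Thus $\nu_0$ is a mixture of a point mass at zero and the uniform distribution, the latter with weight at most $4\eta$. This gives $H(\nu_0)\le1+4\eta n\le5$.

For $j\ge1$, we have

$$z_j(u)=1-\frac2K\sum_\xi(-1)^{\xi\cdot(M_ju+c_j)},$$

where $\xi$ runs over the $K$ strings of $2t$ bits. Averaging over $c_j$ removes the cross terms between different $\xi$. Hence $\nu_j$ is the distribution of $M_j^{\mathsf T}\xi$, where $\xi=0$ has probability $(1-2/K)^2$ and every other $\xi$ has probability $4/K^2$. Using $-p\log p\le(1-p)\log e$ for the term $\xi=0$,

$$H(\nu_j)\le H(\xi)\le\frac4K\Big(\log e+\log\frac{K^2}4\Big)\le\frac{16t}{K}.$$

The correlation functions of independent factors multiply, so $\mathbb E'\hat z^2$ is the convolution $\nu_0*\cdots*\nu_T$. Entropy is concave, and is subadditive under convolution. Therefore

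$$\mathbb E'H(\hat z^2)\le H(\mathbb E'\hat z^2)\le\sum_{j=0}^TH(\nu_j)\le5+16t^2 .$$

This holds for every choice of the matrices, which proves Eq. (7).

Taking $F=d\langle A|B\rangle^2/(5K)$ in Eq. (4) now gives

$$R(\Phi_d)\ge n-(16t^2+2t+8).\tag{10}$$

### Third step: arbitrary pure states

We divide $\psi$ into nearly maximally entangled blocks, as in entanglement concentration [15]. Take $t$ as in the theorem, so that $r\le2^L$.

Set aside the indices with $p_i\le2^{-2L}$ as a remainder, whose total weight is at most $2^{-L}$. Sort the other indices into $2L^2$ bins according to the value of $\lfloor L\log(1/p_i)\rfloor$. Using the binary expansion of its size, split each bin into at most $L+1$ blocks whose sizes are powers of two. Including the remainder, there are at most $4L^3$ parts.

Let block $\ell$ have size $2^{n_\ell}$ and weight $w_\ell$. The chain rule for entropy gives $S\le\log(4L^3)+\sum_\ell w_\ell n_\ell+L2^{-L}$, and hence

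$$\sum_\ell w_\ell n_\ell\ge S-3t-\tfrac52.\tag{11}$$

For each $n=0,\dots,L$, draw a pair of bases independently, as in the second step. A setting is now the list of the $L+1$ bases belonging to one side. Each apparatus first measures which part its system lies in. If this is a block of size $2^n$, it measures the $n$th basis within that block, and reports $n$ together with the outcome. Both sides label the indices of a block by $n$-bit strings in the same way. In any other case the apparatus reports a null result.

Define

$$G=1+\frac{2^n\langle A|B\rangle^2}{5K}$$

when both sides report the same $n$, and $G=1$ otherwise.

Consider a local assignment and one value of $n$, and fix the bases drawn for all other values. Wherever a side does not report this $n$, assign it an arbitrary element of its $n$th basis. This can only increase the contribution of this $n$ to the mean of $G-1$, and by Eq. (6) that contribution is then at most 1. Summing over $n$ gives $\mathbb EG\le L+2\le2L$. Thus $F=G/(2L)$ may be used in Eq. (4).

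According to QM, both sides find the same block $\ell$, with probability $w_\ell$. The $p_i$ within it agree to a factor $2^{1/L}$. The resulting state therefore differs in norm from the maximally entangled one by at most $2^{1/(2L)}-1\le1/(2L)$. The distributions of outcomes differ by no more than this in total variation. Since $0\le\log G\le\log r\le L$, the mean of $\log G$ changes by at most $1/2$. Equation (7) now yields

$$\mathbb E\log G\ge\sum_\ell w_\ell n_\ell-\log(5K)-(16t^2+5)-\tfrac12 .$$

Subtracting $\log(2L)=t+1$ and using Eq. (11), we obtain $C\ge S-16t^2-6t-9-\log5$. This proves the lower bound in Eq. (1).

The bound is stable under errors. If a model reproduces QM only to within a total variation $\epsilon$ at each pair of settings, the mean of $\log G$, and with it the bound, falls by at most $\epsilon\log r$.

## III. Retro-causal models

Start from any deterministic, locally causal model. Denote its distribution by $\rho_0(\lambda)$, its list of outcomes by $\mathbf A(s,\lambda)$, and its statistics by $Q(\mathbf A|s)$. Suppose that the quantum statistics $P(\mathbf A|s)$ vanish wherever $Q$ does. Leave the rules at the apparatuses unchanged, and let the source emit according to

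$$\rho(\lambda|s)=\rho_0(\lambda)\,\frac{P\big(\mathbf A(s,\lambda)\,|\,s\big)}{Q\big(\mathbf A(s,\lambda)\,|\,s\big)}.\tag{12}$$

Hall's singlet model [7] has this form, and the general reweighting appears in Ref. [9]. Integrating over the $\lambda$ which give a particular $\mathbf A$ yields $P(\mathbf A|s)$, so the model is normalized and reproduces QM exactly.

Equation (12) also gives $D(\rho(\cdot|s)\|\rho_0)=D(P(\cdot|s)\|Q(\cdot|s))$. Replacing $\bar\rho$ by $\rho_0$ in Eq. (3) increases the sum by $D(\bar\rho\|\rho_0)\ge0$. Hence

$$C\le\sup_sD\big(P(\cdot|s)\,\|\,Q(\cdot|s)\big).\tag{13}$$

It remains to choose the starting model well.

### All states

Let $\sigma$ be any state of finitely many finite-dimensional systems. Let $\tau$ be a mixture of pure product states whose support contains that of $\sigma$.

In the starting model, the source draws a product state from this mixture. Particle $j$ carries its own factor $\varphi_j$, which plays the part of the photon polarization in Ref. [3]. It also carries an independent number $\theta_j$, uniform on $[0,1)$. Its apparatus divides $[0,1)$ into intervals whose lengths are the single-particle Born probabilities for $\varphi_j$, and reports the interval containing $\theta_j$.

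The statistics $Q$ are then those of the state $\tau$. Measurement cannot increase the quantum relative entropy $D(\sigma\|\tau)=\mathrm{tr}\,\sigma(\log\sigma-\log\tau)$ [16]. Equation (13) therefore gives

$$R(\sigma)\le\min_\tau D(\sigma\|\tau).\tag{14}$$

The right side is the relative entropy of entanglement [17]. The same monotonicity has been used to bound entanglement from observed Bell violations [18].

For the state $\psi$ of the theorem, take $\tau=\sum_ip_i|ii\rangle\langle ii|$. Then $D(\psi\|\tau)=-\langle\psi|\log\tau|\psi\rangle=S$, which completes the proof of Eq. (1).

Equation (14) is also asymptotically tight for some mixed states. Let $\sigma$ be obtained from $\Phi_d$ by applying the phase error $|u\rangle\mapsto\chi_e(u)|u\rangle$ on one side, with probability $\kappa(e)$. The choice $\tau=d^{-1}\sum_u|uu\rangle\langle uu|$ gives $R(\sigma)\le n-H(\kappa)$. For the converse, use the score $F=\frac{d}{5K}\sum_e\kappa(e)\langle A|B\chi_e\rangle^2$, which is admissible by Eq. (6). Since $H(\kappa*\hat z^2)\le H(\kappa)+H(\hat z^2)$, the argument for Eq. (10) gives $R(\sigma)\ge n-H(\kappa)-(16t^2+2t+8)$.

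### One photon pair

Return now to the experiment of Ref. [3], where $a$ and $b$ are orientations of linear polarizers. Write the angle between them as $\pi y/2$, with $0\le y\le1$. The outcomes $\pm1$ are individually unbiased, and they disagree with probability $p(y)=\sin^2(\pi y/2)$. Let

$$\Delta(p,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q},\qquad p_*=\sin^2\frac\pi{16}.$$

We will show that the least capacity of a model for all orientations is exactly

$$R_{\rm pair}=\frac{\Delta(p_*,1/8)}{\ln2}=\frac{0.045863\ldots}{\ln 2}\approx0.06617\ \text{bits}.\tag{15}$$

The lower bound is the known strength of a chained Bell inequality [9,19]. Use the orientations $j\pi/16$, $j=0,\dots,7$, with even $j$ on the left and odd $j$ on the right. Choose uniformly among the seven neighboring pairs and the pair $(0,7)$. Count disagreement as an error for the former, and agreement as an error for the latter. Every local assignment errs on at least one of the eight pairs, whereas QM errs with probability $p_*$ on each. Taking $F=8p_*$ for an error and $F=8(1-p_*)/7$ otherwise, Eq. (4) gives the value in Eq. (15).

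Hall's model slightly exceeds this value. The gap can be closed by adding a small component with a rapidly alternating response. (Alternating responses also arise in the search for locally causal approximations to the singlet [20].) In the starting model, let $\lambda=(\phi,k)$, where $\phi$ is a uniform angle, $k=15$ with probability $w$, and $k=1$ otherwise. The outcomes are

$$A=\operatorname{sgn}\cos2k(a-\phi),\qquad B=\operatorname{sgn}\cos2k(b-\phi).\tag{16}$$

They are unbiased, and disagree with probability

$$q(y)=(1-w)\,y+w\,\|15y\|,$$

where $\|\cdot\|$ is the distance to the nearest even integer. The value 15 is chosen because it preserves $q(1/8)=1/8$ while lowering the slope there to $1-16w$.

By Eq. (13), it suffices to show that $\Gamma(y)=\Delta(p(y),q(y))$ is greatest at $y=1/8$. Define $w$ by the condition $\Gamma'(1/8)=0$. This reads $1-16w=-p'\,\partial_p\Delta/\partial_q\Delta\approx0.970914$, so $w\approx0.0018179$. Since $\Gamma(1-y)=\Gamma(y)$, only $y\le1/2$ need be considered. Away from the corners of $q$,

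$$\Gamma''=\frac{\pi^2}2\cos(\pi y)\ln\frac{p(1-q)}{q(1-p)}+\pi^2-\frac{\pi q'\sin\pi y}{q(1-q)}+q'^2\Big[\frac p{q^2}+\frac{1-p}{(1-q)^2}\Big].\tag{17}$$

There are three ranges to examine.

*For $0<y\le2/15$,* we have $0.970\le q'\le1.026$, $0.998\le q/y\le1.026$, $q\le2/15$, and $p\le\pi^2y^2/4\le q/3$. Also, $\sin\pi y\ge\pi y(1-y)$ and $q(1-q)\le1.026\,y(1-y)$. The four terms of Eq. (17) are then at most $-4.95$, $9.87$, $-9.33$ and $4.02$, and their sum is negative. At the corner $y=1/15$, the slope $q'$ drops and $\partial_q\Delta>0$, so $\Gamma'$ drops too. Thus $\Gamma$ is concave on this range, with its maximum at $1/8$.

*For $2/15\le y\le4/15$,* the last three terms of Eq. (17) have a non-negative sum, since they are the Hessian of the jointly convex function $\Delta$ evaluated on $(p',q')$. From $q\le y+w$ and $p/(1-p)\ge\pi^2y^2/4$, the argument of the logarithm exceeds $1/3.6$. Hence $\Gamma''>-6$. On an interval of length $h$ with no interior corner, $\Gamma$ therefore exceeds its larger endpoint value by at most $3h^2/4$. The only interior corner is at $1/5$, and direct evaluation gives:

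| $y$ | 2/15 | 1/7 | 3/20 | 1/6 | 1/5 | 4/15 |
|---|---|---|---|---|---|---|
| $\Gamma(y)$ | 0.045757 | 0.045784 | 0.045637 | 0.044794 | 0.041414 | 0.028685 |

The resulting bounds on the five intervals are all below $0.045854$, which is less than $\Gamma(1/8)$.

*For $4/15\le y\le1/2$,* both $p$ and $q$ lie in $[0.165,0.502]$. Also $0\le y-p\le0.106$, so $|q-p|\le0.108$. Taylor's theorem in $p$, with $\partial_p^2\Delta=1/[p(1-p)]$, gives $\Gamma\le0.108^2/(2\times0.165\times0.835)<0.043$.

This establishes Eq. (15).

## IV. Concluding remarks

Table 1 compares the models discussed. The single pair turns out to be a poor guide to the general case. If pairs are measured one at a time with polarizers, a fifteenth of a bit each suffices. If each side may measure its photons jointly, every model of the form (2) needs asymptotically one bit per pair, whatever its variables may be.

| Model | Scope | Capacity (bits) | Optimality |
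|---|---|---|---|
| Argaman [3] | One pair, linear polarizers | Infinite | Not optimal |
| Hall [7] | One pair, projective measurements | 0.0663 | Within about 0.2% |
| Eqs. (12) and (16) | One pair, linear polarizers | 0.06617 | Exact |
| Brans, Hall [1,5] | Two $d$-level systems, projective measurements | At most $2\log d$ | Bound loose by a factor of at least 2 for local measurements |
| Eqs. (12) and (14) | Any bipartite pure state, all local measurements | At most $S$ | Within $16t^2+6t+12$ |
| Eqs. (12) and (14) | Any state and number of parties, all local measurements | At most the relative entropy of entanglement | Open in general |

Table 1: Retro-causal models and the information they pass from the settings to the source.

The test of Section II also bears on questions which do not involve retro-causation. Araújo, Hirsch and Quintino [21] asked how large a dimension is needed to reject local causality in a single run, and found their constructions to be far from their bounds.

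Take $t=\lceil\log n\rceil$, with $n\ge2$, and declare a run successful if $\langle A|B\rangle^2\ge2^{-(16t^2+5)\sqrt n}$. Markov's inequality, applied to Eq. (7), shows that $n$ entangled pairs succeed with probability at least $1-1/\sqrt n$. Applied to Eq. (6), it shows that a locally causal model succeeds with probability at most $2^{-n+O(\sqrt n\log^2n)}$. The leading exponent cannot be improved. Indeed, $|\Phi_d\rangle\langle\Phi_d|\le d\,\tau$ for the unentangled state $\tau=d^{-1}\sum_u|uu\rangle\langle uu|$, so $\tau$ passes any test with at least $2^{-n}$ times the quantum probability.

The results have three limitations. First, the capacity is a maximum over distributions of the settings, and the tests used here have correlated settings, as allowed in Refs. [1,9–11]. The cost for independently chosen settings has not been determined. Second, the constants in Eq. (1) have not been optimized, and its lower bound becomes informative only beyond about two thousand entangled pairs. Third, Eq. (12) takes the quantum probabilities as given. It does not derive them from a dynamical law, and so it is not the reformulation of QM envisaged in Ref. [3].

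The theorem does constrain any such reformulation, provided that it takes the form (2) in a Bell experiment. The information it passes from the settings back to the source must be able to reach the entanglement entropy, to leading order, and it need never exceed it.
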